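# Postponing impulses: a short proof that the game of impulse versus diffusion control has a value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Azimzadeh proved that a zero-sum game between an impulse controller and a diffusion controller has a value, and that this value is the unique bounded viscosity solution of a quasi-variational inequality. We give a short proof. It rests on one estimate: postponing impulses to the next point of a time grid causes a small error, and only when an impulse actually occurs. Two explicit strategies then trap the upper and lower values in an arbitrarily short interval. The existence of the value thus needs neither a dynamic programming principle nor viscosity theory. Two of the original hypotheses are not used.

## 1. The theorem

### Setting

We follow the arXiv version of [1] in which impulse times are arbitrary stopping times. Let $W$ be Brownian motion on Wiener space with horizon $T$. Let $\mathcal F_{t,s}$ be the augmented $\sigma$-field generated by its increments on $[t,s]$. We write $\|\cdot\|$ for the supremum norm and assume:

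* **(H1)** $B\subset\mathbb R^{d_B}$ is compact and nonempty. The functions $\mu(x,b)$, $\sigma(x,b)$, $f(t,x,b)$, $g(x)$ are continuous, and Lipschitz in $x\in\mathbb R^d$ uniformly in the other variables. The functions $f$ and $g$ are bounded.
* **(H2)** $Z\subset\mathbb R^{d_Z}$ is closed and nonempty. The functions $\Gamma(t,z)\in\mathbb R^d$ and $K(t,z)$ are continuous, and $K\le -K_0<0$. Moreover $K(t,z)\to-\infty$ as $|z|\to\infty$, uniformly in $t$.

An impulse control $a=(\tau_j,z_j)_{j\ge1}\in\mathcal A(t)$ consists of nondecreasing $(\mathcal F_{t,s})_s$-stopping times with values in $[t,T]\cup\{\infty\}$ and $\mathcal F_{t,\tau_j\wedge T}$-measurable marks $z_j\in Z$. Write $\#a$ for the number of $j$ with $\tau_j\le T$. A diffusion control $b\in\mathcal B(t)$ is a progressive $B$-valued process. The state and payoff are

$$X_s=x+\int_t^s\mu(X_\theta,b_\theta)\,d\theta+\int_t^s\sigma(X_\theta,b_\theta)\,dW_\theta+\sum_{\tau_j\le s}\Gamma(\tau_j,z_j),\tag{1}$$

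$$J(a,b)=J(t,x;a,b)=\mathbb E\Big[\int_t^Tf(\theta,X_\theta,b_\theta)\,d\theta+\sum_{\tau_j\le T}K(\tau_j,z_j)+g(X_T)\Big].$$

The set $\mathcal A(t,x)$ consists of those $a$ for which (1) has a unique adapted càdlàg solution in $L^2(d\mathbb P\otimes ds)$ for every $b$. Its subset $\mathcal A^q(t,x)$ is defined by $\#a<q$ a.s.

Diffusion controls *agree* on a possibly random time interval if, a.s., they coincide almost everywhere on it. Impulse controls agree on it if, a.s., their lists of impulses in it coincide. A *strategy* is a map $\alpha:\mathcal B(t)\to\mathcal A(t)$ or $\beta:\mathcal A(t)\to\mathcal B(t)$ with three properties.

* **Nonanticipativity.** For each stopping time $\tau$ in $[t,T]$, inputs that agree on $[t,\tau]$ have outputs that agree on $[t,\tau]$.
* **Delay.** For some grid $t=t_0<\dots<t_n=T$, inputs that agree on $[t,t_i]$ have outputs that agree on $[t,t_{i+1})$.
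* **Restriction.** Let $\bar t<t$, and split the Brownian path on $[\bar t,T]$ into its increments $\omega_1$ before $t$ and $\omega_2$ after $t$. Given an opponent's control starting at $\bar t$, freeze $\omega_1$ and apply the strategy to the part after $t$. The result, as a function of $(\omega_1,\omega_2)$, is a control for the filtration $(\mathcal F_{\bar t,s})_s$.

Let $\mathscr B(t)$ be the set of strategies $\beta$. Let $\mathscr A(t,x)$ and $\mathscr A^q(t,x)$ be the sets of strategies $\alpha$ with range in $\mathcal A(t,x)$ and $\mathcal A^q(t,x)$. The upper and lower values are

$$v^+(t,x)=\sup_{q\ge1}\inf_{\beta\in\mathscr B(t)}\sup_{a\in\mathcal A^q(t,x)}J(a,\beta(a)),\qquad v^-(t,x)=\sup_{q\ge1}\sup_{\alpha\in\mathscr A^q(t,x)}\inf_{b\in\mathcal B(t)}J(\alpha(b),b).$$

The bound $q$ is the impulse player's *precommitment*. Let $\tilde v^\pm$ be the values without it, defined using $\mathcal A(t,x)$ and $\mathscr A(t,x)$.

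Put $\mathcal O=[0,T)\times\mathbb R^d$ and

$$\mathcal L^bu=\mu(x,b)\cdot D_xu+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(x,b)D_x^2u\big),\qquad \mathcal Hu=\min_{b\in B}\{\partial_tu+\mathcal L^bu+f(\cdot,b)\},$$

$$\mathcal Mu(t,x)=\sup_{z\in Z}\{u(t,x+\Gamma(t,z))+K(t,z)\}.$$

The quasi-variational inequality is

$$\min\{-\mathcal Hu,\;u-\mathcal Mu\}=0\ \text{ on }\mathcal O,\qquad \min\{u-g,\;u-\mathcal Mu\}=0\ \text{ at }t=T.\tag{2}$$

A bounded function $u$ is a (viscosity) *subsolution* if its upper semicontinuous envelope $u^*$ satisfies two conditions. First, $\min\{-\mathcal H\varphi,u^*-\mathcal Mu^*\}\le0$ at every local maximum in $\mathcal O$ of $u^*-\varphi$, for every $\varphi\in C^{1,2}(\mathcal O)$. Second, $\min\{u^*-g,u^*-\mathcal Mu^*\}\le0$ at $t=T$. *Supersolutions* are defined with the lower envelope $u_*$, local minima and $\ge0$. A *solution* is both.

**Theorem.** *Assume (H1) and (H2).*

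1. *The game has a value: $v^-=v^+=\tilde v^-=\tilde v^+=:v$.*
2. *The function $v$ is a bounded continuous solution of (2).*
3. *If $u$ is a bounded subsolution and $w$ a bounded supersolution of (2), then $u^*\le w_*$. In particular, $v$ is the only bounded solution.*

### Previous results

Games with impulses were studied by Zhang [12] and Cosso [5] for costs that do not increase in time. Azimzadeh [1] removed that restriction. He proved the theorem for $v^\pm$ under (H1), (H2) and two further hypotheses: subadditivity of simultaneous impulses, and a condition on the limits of $v^\pm$ at time $T$. His proof establishes a dynamic programming principle (DPP) for nonanticipative families of stopping times. It then derives viscosity inequalities by approximating exit times, and obtains $v^+\le v^-$ from the comparison principle.

El Asri and Mazid [7] take the route through a DPP and viscosity solutions for two impulse players. Perninge [10] takes it for impulse versus diffusion control, with state-dependent costs and no precommitment. His hypotheses include a compact impulse set, Hölder continuity in time, and a bound on the post-impulse state that excludes the translations in (1).

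The closest work in method is Perninge [11], which obtains a value for a non-Markovian game in weak formulation by truncation and discretization. It first proves a DPP, building on the tower property and optimal stopping theory for nonlinear expectations.

### What is new

The contribution is a direct proof of the two-sided bound (8) below. It uses one Gronwall estimate and two telescoping sums, and it gives part 1 at once. To my knowledge, no earlier proof for this game avoids both the DPP and viscosity theory. We do not even use the DPP for one-player control. The DPP of [1], a tool there, is not reproved.

The bound also gives a convergence rate and continuity in time, which reduces part 2 to a consistency check. The two extra hypotheses of [1] are never needed.

Several ideas are borrowed. Alternating backward recursions and selection on small cells are as in Fleming and Souganidis [8]. The fixed point for delayed strategies is from Buckdahn, Cardaliaguet and Rainer [3]. The consistency argument is that of Barles and Souganidis [2]. Part 3 is a streamlined form of the classical comparison argument, with K. Ishii's perturbation [9] reduced to multiplication by $\lambda<1$.

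### Standard facts used

Constants $C$ depend only on the data. If $\#a<\infty$ a.s., then (1) is solved uniquely from one impulse to the next. Let $Y^{r,y,b}$ be the solution without impulses started from $y$ at time $r$.

* **(S1)** $\mathbb E|Y_s^{r,y,b}-Y_s^{r,y',b}|\le e^{C(s-r)}|y-y'|$ and $\mathbb E|Y_s^{r,y,b}-y|\le C(1+|y|)\sqrt{s-r}$.
* **(S2)** Solutions with the same initial state, whose controls agree up to a stopping time, coincide up to that time.
* **(S3)** Split the path as $(\omega_1,\omega_2)$ at a deterministic time $r$. For a.e. $\omega_1$, the process $X(\omega_1,\cdot)$ solves the state equation after $r$, with initial state $X_r(\omega_1)$ and with $\omega_1$ frozen in the controls. The same holds for $Y^{r,\xi,b}$ when $\xi$ depends only on $\omega_1$.

Fact (S3) says that Itô integration commutes with freezing the past; see [8, Lemma 1.11] and the detailed treatment in [4]. Apart from basic Itô calculus, the only other input is the Crandall–Ishii lemma. It is stated in Section 5 and used only for part 3.

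## 2. A recursion and the postponement lemma

Call $-K$ the *cost* of an impulse. Set

$$c=\|g\|+T\|f\|,\qquad m=2c/K_0,\qquad Q=\{z\in Z:\max_tK(t,z)\ge-2c\}.$$

The set $Q$ is compact, and

$$\text{impulses of total cost at most }2c\text{ number at most }m\text{ and have marks in }Q.\tag{3}$$

With the convention $\sup\emptyset=0$, define

$$\eta(h)=\sqrt h+\sup_{z\in Q,\ |r-s|\le h}\big(|\Gamma(r,z)-\Gamma(s,z)|+|K(r,z)-K(s,z)|\big).$$

By uniform continuity, $\eta(h)\downarrow0$ as $h\downarrow0$.

A *batch* is a finite, possibly empty, list $\zeta$ of elements of $Z$. Write $\Gamma(s,\zeta)$ and $K(s,\zeta)$ for the sums over the list. For bounded Lipschitz $\phi:\mathbb R^d\to\mathbb R$, define

$$N_s\phi(y)=\sup_\zeta\{\phi(y+\Gamma(s,\zeta))+K(s,\zeta)\},$$

$$P^b_{r,s}\phi(y)=\mathbb E\Big[\int_r^sf(\theta,Y^{r,y,b}_\theta,b_\theta)\,d\theta+\phi(Y_s^{r,y,b})\Big],\qquad S_{r,s}\phi=\inf_{b\in\mathcal B(r)}P^b_{r,s}\phi .$$

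If $\|\phi\|\le c$, only batches of cost at most $2c$ matter in $N_s\phi$, since the others are worse than the empty batch.

For a grid $\pi=\{t=t_0<\dots<t_n=T\}$ of mesh $|\pi|$, define backwards

$$U_n=g,\qquad V_i=N_{t_i}U_i,\qquad U_i=S_{t_i,t_{i+1}}V_{i+1}\quad(i<n).\tag{4}$$

When $t=T$, take $n=0$ and $|\pi|=0$.

The operator $N_s$ increases neither the supremum norm nor the Lipschitz constant. Also, by (S1),

$$\|P^b_{r,s}\phi\|\le\|\phi\|+(s-r)\|f\|,\qquad \operatorname{Lip}P^b_{r,s}\phi\le e^{C(s-r)}\big(\operatorname{Lip}\phi+C(s-r)\big).$$

Hence all the functions $U_i$, $V_i$ and $P^b_{t_i,t_{i+1}}V_{i+1}$ are bounded by $c$ and are $L$-Lipschitz, for some $L\ge1$ depending only on the data.

**Lemma (postponement).** *Let $t\le r<s\le T$. Let $X$ solve (1) with $\#a<\infty$ a.s., and put $Y=Y^{r,X_r,b}$. Let $A$ be the event that some impulse occurs in $(r,s]$. If $\|\phi\|\le c$ and $\operatorname{Lip}\phi\le L$, then*

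$$\begin{aligned}&\mathbb E\Big[\int_r^sf(\theta,X_\theta,b_\theta)\,d\theta+\sum_{r<\tau_j\le s}K(\tau_j,z_j)+\phi(X_s)\Big]\\&\qquad\le\mathbb E\Big[\int_r^sf(\theta,Y_\theta,b_\theta)\,d\theta+N_s\phi(Y_s)\Big]+C\eta(s-r)\,\mathbb P(A).\end{aligned}\tag{5}$$

Because of the factor $\mathbb P(A)$, the errors along a grid add up in proportion to the number of impulses, however many grid steps there are.

*Proof.* Put $h=s-r$ and

$$D_\theta=-\sum_{r<\tau_j\le\theta}K(\tau_j,z_j),\qquad G_\theta=\sum_{r<\tau_j\le\theta}\Gamma(\tau_j,z_j),\qquad \rho=s\wedge\inf\{\theta\ge r:D_\theta>2c\}.$$

The process $R=X-Y-G$ is a continuous Itô process with $R_r=0$. Its drift and diffusion coefficients are bounded by $C|X-Y|\le C(|R|+|G|)$. By (3), $|G_\theta|\le C\mathbf 1_A$ for $\theta<\rho$. The Itô isometry therefore gives

$$\mathbb E|R_{\theta\wedge\rho}|^2\le C\int_r^\theta\big(\mathbb E|R_{\theta'\wedge\rho}|^2+\mathbb P(A)\big)\,d\theta'.$$

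Gronwall's lemma, with the usual localization, yields $\mathbb E|R_\rho|^2\le Ch\,\mathbb P(A)$. By Cauchy–Schwarz,

$$\mathbb E\big[|R_\rho|\mathbf 1_A\big]\le C\sqrt h\,\mathbb P(A).\tag{6}$$

We claim that, almost surely,

$$\phi(X_s)-D_s\le N_s\phi(Y_s)+\big(L|R_\rho|+C\eta(h)\big)\mathbf 1_A.\tag{7}$$

There are three cases.

* Off $A$, we have $X=Y$ on $[r,s]$ by (S2), and $\phi\le N_s\phi$.
* If $D_s>2c$, the left side is at most $-c\le N_s\phi(Y_s)$.
* On $A\cap\{D_s\le2c\}$, we have $\rho=s$. Let $\zeta$ be the batch of marks used in $(r,s]$. By (3), $|G_s-\Gamma(s,\zeta)|+|D_s+K(s,\zeta)|\le m\eta(h)$. Since $X_s=Y_s+G_s+R_\rho$, using $\zeta$ in the definition of $N_s\phi(Y_s)$ gives (7).

Finally, the two integrals of $f$ differ by at most $2h\|f\|\mathbf 1_A$. Take expectations and use (6). ∎

## 3. The game has a value

We prove that for every $(t,x)$ and every grid $\pi$ of $[t,T]$,

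$$\boxed{\,V_0(x)\le v^-(t,x)\le v^+(t,x)\le\tilde v^+(t,x)\le V_0(x)+C\eta(|\pi|),\,}\tag{8}$$

and that $v^-\le\tilde v^-\le\tilde v^+$. Letting $|\pi|\to0$ then gives part 1.

### Step 1. Two strategies

Fix $\varepsilon>0$. Partition $\mathbb R^d$ into Borel cells $I_1,I_2,\dots$ of diameter at most $\varepsilon/(4L)$. At one point of each cell, make $\varepsilon/2$-optimal choices in (4). By the Lipschitz bounds, this gives batches $\zeta^{i,k}$ of cost at most $2c$ and controls $b^{i,k}\in\mathcal B(t_i)$ such that, for all $y\in I_k$,

$$U_i\big(y+\Gamma(t_i,\zeta^{i,k})\big)+K(t_i,\zeta^{i,k})\ge V_i(y)-\varepsilon\qquad(i\le n),\tag{9}$$

$$P^{b^{i,k}}_{t_i,t_{i+1}}V_{i+1}(y)\le U_i(y)+\varepsilon\qquad(i<n).\tag{10}$$

Given the opponent's control, each of the following rules defines a response by solving (1) one grid step at a time.

* **$\alpha^*$** acts only at grid times. At $t_i$ it finds the index $k_i$ with $X_{t_i-}\in I_{k_i}$, where $X_{t_0-}=x$, and plays the batch $\zeta^{i,k_i}$.
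* **$\beta^*$** finds the index $k_i$ with $X_{t_i}\in I_{k_i}$ and plays $b^{i,k_i}$ on $[t_i,t_{i+1})$. If infinitely many impulses have occurred by time $t_i$, it takes $k_i=1$. At time $T$ it takes a fixed value in $B$.

These are strategies. If two inputs agree on $[t,\tau]$, induction on $i$ and (S2) show that their indices $k_i$ coincide a.s. on $\{t_i\le\tau\}$. This gives nonanticipativity and, with $\tau=t_i$, delay. For an input adapted to $(\mathcal F_{\bar t,s})_s$, run the same rule from $(t,x)$ in that filtration. The output is a control, and by (S3) freezing $\omega_1$ in it gives the response to the frozen input. This is the restriction property.

(Versions can be fixed simultaneously for all inputs. Take increasing finite $\sigma$-fields $\mathcal G_l$ generating the Borel sets of paths on $[t,T]$, and represent each event $E=\{k_i=k\}$ by $\{\lim_l\mathbb P(E\mid\mathcal G_l)=1\}$. Put $k_i=1$ on the remaining null set. By Fubini's theorem, these versions are jointly measurable in $(\omega_1,\omega_2)$.)

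The strategy $\alpha^*$ makes at most $(n+1)m$ impulses, all with marks in $Q$. Its total displacement is bounded, so its outputs are admissible. Thus $\alpha^*\in\mathscr A^q(t,x)$ for $q>(n+1)m$.

### Step 2. The lower bound

Play $\alpha^*$ against any $b\in\mathcal B(t)$. By (9),

$$V_i(X_{t_i-})\le K(t_i,\zeta^{i,k_i})+U_i(X_{t_i})+\varepsilon .$$

For $i<n$, (S3) and the definition of $U_i$ as an infimum give

$$\mathbb E\,U_i(X_{t_i})\le\mathbb E\Big[\int_{t_i}^{t_{i+1}}f(\theta,X_\theta,b_\theta)\,d\theta+V_{i+1}(X_{t_{i+1}-})\Big].$$

Taking expectations, summing, and using $U_n=g$, we get $V_0(x)\le J(\alpha^*(b),b)+(n+1)\varepsilon$. Since $b$ and $\varepsilon$ are arbitrary, $V_0(x)\le v^-(t,x)$.

### Step 3. The upper bound

Take any $a\in\mathcal A(t,x)$ and put $b=\beta^*(a)$. If $\mathbb E\,\#a>m$, then

$$J(a,b)\le c-K_0\,\mathbb E\,\#a\le-c\le V_0(x).$$

Suppose instead that $\mathbb E\,\#a\le m$. Let $A_i$ be the event that an impulse occurs in $(t_i,t_{i+1}]$, so that $\sum_i\mathbb P(A_i)\le m$. Apply the lemma on this interval with $\phi=U_{i+1}$, for which $N_{t_{i+1}}\phi=V_{i+1}$. By (S3) and (10), the expectation on the right of (5) is at most $\mathbb E\,U_i(X_{t_i})+\varepsilon$. Hence

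$$\begin{aligned}&\mathbb E\Big[\int_{t_i}^{t_{i+1}}f(\theta,X_\theta,b_\theta)\,d\theta+\sum_{t_i<\tau_j\le t_{i+1}}K(\tau_j,z_j)+U_{i+1}(X_{t_{i+1}})\Big]\\&\qquad\le\mathbb E\,U_i(X_{t_i})+\varepsilon+C\eta(|\pi|)\,\mathbb P(A_i).\end{aligned}$$

The impulses at time $t$ form a batch, so $\sum_{\tau_j=t}K(t,z_j)+U_0(X_t)\le V_0(x)$. Summing gives

$$J(a,\beta^*(a))\le V_0(x)+n\varepsilon+Cm\,\eta(|\pi|).$$

This bound holds in both cases. Take the supremum over $a$ and let $\varepsilon\to0$ to get the last inequality of (8).

### Step 4. Lower values do not exceed upper values

Take any $\alpha\in\mathscr A(t,x)$ and $\beta\in\mathscr B(t)$. Let $s_0<\dots<s_l$ be a delay grid for $\beta$, and put $\Phi=\beta\circ\alpha$. If two diffusion controls agree on $[t,s_i]$, their images under $\Phi$ agree on $[t,s_{i+1}]$. Any two agree on the null interval $[t,s_0]$.

So for any $b^0$, the control $b=\Phi^l(b^0)$ agrees with $\Phi(b)=\Phi^l(\Phi(b^0))$ on $[t,T]$. With $a=\alpha(b)$, we obtain

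$$\inf_{b'}J(\alpha(b'),b')\le J(a,b)=J(a,\beta(a)).$$

If $\alpha\in\mathscr A^q(t,x)$, then $a\in\mathcal A^q(t,x)$. Thus $v^-\le v^+$ and $\tilde v^-\le\tilde v^+$. The inequalities $v^\pm\le\tilde v^\pm$ are immediate from the definitions. This proves (8) and part 1. ∎

## 4. The value solves the equation

### Continuity

By (8), $|v|\le c$ and $v$ is $L$-Lipschitz in $x$. Given $t<s\le T$, put $h=s-t$ and choose a grid of $[t,T]$ with $t_1=s$ and mesh $h$. Then $V_0$ and $V_1$ are within $C\eta(h)$ of $v(t,\cdot)$ and $v(s,\cdot)$, respectively.

We have $V_0=N_tU_0$. Concatenating batches shows that $V_1=N_sV_1$. In both suprema it suffices to use batches of at most $m$ marks from $Q$. For such a batch, $\Gamma$ is bounded, and $\Gamma$ and $K$ change by at most $m\eta(h)$ between $t$ and $s$. Also $|U_0(y)-V_1(y)|\le C(1+|y|)\sqrt h$ by (S1). Comparing the two suprema term by term gives

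$$|v(t,x)-v(s,x)|\le C(1+|x|)\,\eta(s-t).$$

So $v$ is continuous on $[0,T]\times\mathbb R^d$.

### The obstacle and the terminal condition

On bounded functions, $\mathcal M$ is nonexpansive in the supremum norm at each time. It preserves lower semicontinuity, being a supremum. It also preserves upper semicontinuity, because (H2) lets us restrict that supremum to a compact subset of $Z$. In particular, $\mathcal Mv$ is continuous.

A batch is either empty or one impulse followed by a batch. Therefore, with $\mathcal M$ taken at time $t_i$,

$$V_i=\max\{U_i,\mathcal MV_i\}.\tag{11}$$

By (8), this gives $v\ge\mathcal Mv$ everywhere and $v=\max\{g,\mathcal Mv\}$ at $t=T$. The latter is the terminal condition in (2).

### The differential inequalities

Let $v-\varphi$ have a local maximum, equal to $0$, at $p\in\mathcal O$. We may suppose $v(p)>\mathcal Mv(p)$, and must show that $\mathcal H\varphi(p)\ge0$.

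Take a smooth cutoff $0\le\chi\le1$ that equals $1$ near $p$ and has compact support in $\mathcal O\cap\{v\le\varphi\}$. Replace $\varphi$ by

$$\chi\,(\varphi+|\cdot-p|^4)+(1-\chi)(c+1).$$

This leaves $\mathcal H\varphi(p)$ unchanged. Now $\varphi$ is constant outside a compact set, and $v-\varphi\le-\min\{1,|\cdot-p|^4\}$ everywhere.

On the uniform grid of $[0,T]$ with step $h=T/n$, put $v_h(t_i,\cdot)=V_i$. By (8), $|v_h-v|\le C\eta(h)$ at grid times. So for small $h$, the function $v_h-\varphi$ attains its maximum at a point $p_h=(r,y)$, with $r<T$ a grid time, and $p_h\to p$.

For small $h$ we also have $v_h(p_h)>\mathcal Mv_h(p_h)$. Then (11) gives

$$v_h(r,y)=S_{r,r+h}[v_h(r+h,\cdot)](y).$$

The operator $S_{r,r+h}$ is monotone and commutes with adding constants. Hence $\varphi(r,y)\le S_{r,r+h}[\varphi(r+h,\cdot)](y)$. By Itô's formula,

$$0\le\inf_{b\in\mathcal B(r)}\frac1h\,\mathbb E\int_r^{r+h}\big(\partial_t\varphi+\mathcal L^{b_\theta}\varphi+f(\cdot,b_\theta)\big)(\theta,Y^{r,y,b}_\theta)\,d\theta .$$

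The function $\partial_t\varphi+\mathcal L^b\varphi+f(\cdot,b)$ is bounded, and continuous at $p$ uniformly in $b\in B$. By (S1), the right side tends to $\mathcal H\varphi(p)$. Thus $v$ is a subsolution.

At a local minimum, use $\chi(\varphi-|\cdot-p|^4)-(1-\chi)(c+1)$ and minima of $v_h-\varphi$. Since $V_i\ge U_i$ always holds, the same computation with reversed inequalities gives $\mathcal H\varphi(p)\le0$. Together with $v\ge\mathcal Mv$, this proves part 2. ∎

## 5. Comparison

We use the following standard result, which is also used in [1].

**Crandall–Ishii lemma** [6, Theorem 3.2]. *Let $u_1$ be upper and $u_2$ lower semicontinuous on a locally compact subset of Euclidean space. Suppose $u_1(p)-u_2(p')-\frac\nu2|p-p'|^2$, with $\nu>0$, has a local maximum at $(p,p')$. Then there are symmetric matrices $\Xi,\Xi'$ such that*

$$(\nu(p-p'),\Xi)\in\bar J^{2,+}u_1(p),\qquad(\nu(p-p'),\Xi')\in\bar J^{2,-}u_2(p'),$$

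$$\Xi e\cdot e-\Xi'e'\cdot e'\le3\nu|e-e'|^2\quad\text{for all vectors }e,e'.\tag{12}$$

Here $\bar J^{2,+}u_1(p)$ consists of the limits of $(D\varphi_l(p_l),D^2\varphi_l(p_l))$, where $\varphi_l\in C^2$, the function $u_1-\varphi_l$ has a local maximum relative to the domain at $p_l$, and $(p_l,u_1(p_l))\to(p,u_1(p))$. The set $\bar J^{2,-}$ is defined with minima.

*Proof of part 3.* Replace $u,w$ by $u^*,w_*$. Fix $\lambda\in(0,1)$, put $\delta=1-\lambda$, and define

$$\Delta=u-\lambda w-\delta(\|f\|+2)(T-t).$$

It suffices to prove $\sup\Delta\le\delta\|g\|$ and let $\lambda\to1$. Suppose this inequality fails. Put

$$\psi(t,x)=\delta(\|f\|+2)(T-t)+\varepsilon\log(1+|x|^2).$$

Since $\mu$ and $\sigma$ grow at most linearly, $\mathcal L^b\log(1+|x|^2)$ is bounded uniformly in $b$. So we can fix $\varepsilon>0$ small enough that

$$\partial_t\psi+\mathcal L^b\psi\le-\delta(\|f\|+1)\quad\text{for all }b\in B,\tag{13}$$

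$$\ell:=\max(u-\psi-\lambda w)>\max\{\delta\|g\|,\ \sup\Delta-\delta K_0\}.\tag{14}$$

**Doubling the variables.** Let $p_\nu=(t_\nu,x_\nu)$ and $p'_\nu=(t'_\nu,x'_\nu)$ maximize

$$(u-\psi)(p)-\lambda w(p')-\tfrac\nu2|p-p'|^2$$

over $([0,T]\times\mathbb R^d)^2$. The maximum is at least $\ell$. So the maximizers stay bounded, and along a sequence $\nu\to\infty$ both converge to one point $\bar p=(\bar t,\bar x)$. Since $(u-\psi-\lambda w)(\bar p)\le\ell$, semicontinuity forces

$$u(p_\nu)\to u(\bar p),\quad w(p'_\nu)\to w(\bar p),\quad \nu|p_\nu-p_\nu'|^2\to0,\quad \Delta(\bar p)\ge(u-\psi-\lambda w)(\bar p)=\ell .$$

**The obstacle is inactive at $\bar p$.** Either $t'_\nu=T$, or a quadratic touches $w$ from below at $p'_\nu$. In both cases $w(p_\nu')\ge\mathcal Mw(p'_\nu)$. As $\mathcal Mw$ is lower semicontinuous, $w(\bar p)\ge\mathcal Mw(\bar p)$.

For $z\in Z$, write $p_z=(\bar t,\bar x+\Gamma(\bar t,z))$ and $K=K(\bar t,z)$. Then

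$$\begin{aligned}u(p_z)+K-u(\bar p)&=[\Delta(p_z)-\Delta(\bar p)]+\lambda[w(p_z)+K-w(\bar p)]+\delta K\\&\le\sup\Delta-\ell-\delta K_0 .\end{aligned}$$

The last expression is negative by (14), so $u(\bar p)>\mathcal Mu(\bar p)$.

If $\bar t=T$, the terminal conditions now give $u(\bar p)\le g(\bar x)\le w(\bar p)$. Then $\ell\le\Delta(\bar p)\le\delta\|g\|$, contrary to (14). Hence $\bar t<T$. Moreover, since $\mathcal Mu$ is upper semicontinuous, $u(p)>\mathcal Mu(p)$ whenever $(p,u(p))$ is close to $(\bar p,u(\bar p))$. At all such points the subsolution condition reads $\mathcal H\varphi\ge0$.

**The contradiction.** For large $\nu$, apply the Crandall–Ishii lemma on $\mathcal O$ to $u_1=u-\psi$ and $u_2=\lambda w$. Write $\nu(p_\nu-p'_\nu)=(\gamma,\xi)\in\mathbb R\times\mathbb R^d$, and let $\Xi_x,\Xi'_x$ be the spatial blocks of the two matrices. The viscosity inequalities pass to the limiting jets by continuity. The supersolution inequality gives some $b=b_\nu\in B$ with

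$$\gamma+\mu(x'_\nu,b)\cdot\xi+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(x'_\nu,b)\Xi'_x\big)+\lambda f(p'_\nu,b)\le0 .$$

For the same $b$, the subsolution inequality and (13) give

$$\gamma+\mu(x_\nu,b)\cdot\xi+\tfrac12\operatorname{tr}\big(\sigma\sigma^\top(x_\nu,b)\Xi_x\big)+f(p_\nu,b)\ge\delta(\|f\|+1).$$

Subtract, and apply (12) to corresponding columns of $\sigma(x_\nu,b)$ and $\sigma(x'_\nu,b)$, with time component zero. Since $\mu$ and $\sigma$ are Lipschitz,

$$\delta(\|f\|+1)\le C\nu|x_\nu-x'_\nu|^2+\max_{b\in B}|f(p_\nu,b)-f(p'_\nu,b)|+\delta\|f\| .$$

Letting $\nu\to\infty$ gives $\delta\le0$, a contradiction. This proves the comparison principle.

Finally, any bounded solution $u$ satisfies $u^*\le v\le u_*$ by part 2 and comparison, so $u=v$. ∎
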